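\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\Nef}{\mathsf N}
\newcommand{\fuk}{\mathcal F}
\newcommand{\num}{\mathrm{num}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cY}{\mathcal Y_*}
\newcommand{\power}[1]{[\![#1]\!]}

\begin{document}

\title{The relative Fukaya category without semipositivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the relative Fukaya category, with its even bulk deformations, for any smooth complex projective variety $X$ and any simple normal crossings divisor which is the support of an effective ample divisor. Nothing is assumed about $c_1(TX)$. The coefficients are power series over $\Z[1/N_X]$, where $N_X$ is the order of the torsion in $H^*(X;\Z)$; for example, they are integral for all complete intersections. Over $\Q$, a change of bulk coordinates identifies this category with the one defined by Cieliebak--Mohnke counts. Only classical transversality is used.
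\end{abstract}

\maketitle

\section{Introduction}

Perutz and Sheridan \cite{PS} define the relative Fukaya category over a ring of integral power series, assuming that $c_1(TX)$ is semipositive. We remove that assumption, at the cost of inverting the primes at which $H^*(X;\Z)$ has torsion. The statement for projective varieties is in Section \ref{s:ag}. It follows from a symplectic statement, which we give first.

\subsection{Symplectic relative Fukaya category}

Let $(X,\omega)$ be a closed symplectic $2n$-manifold and $(W,\theta)$ a Liouville subdomain. Let $V=\{V_q\}_{q\in Q}$ be a finite transverse collection of closed codimension-two submanifolds of $X\setminus W$ whose dual classes span $H^2(X,W;\Q)$. Let $J_0$ be a compatible almost complex structure which preserves each $TV_q$, and for which $W$ has a convex collar \cite[\S3.1]{PS}. Write $\Nef(V)$ for the cone spanned by the classes $PD[V_q]$, and $\NE\subset H_2(X,W)/\text{torsion}$ for the dual monoid. We assume:
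\begin{enumerate}
\item[] \textbf{(Ample$'$)} $[\omega;\theta]$ is an interior point of $\Nef(V)$;
\item[] \textbf{(Repeated)} each class $PD[V_q]$ is shared by at least $2n+1$ of the divisors.
\end{enumerate}
In \cite{PS} each class is repeated $n+1$ times; for projective varieties the difference is immaterial. Their remaining hypothesis, \textbf{(Semipositive$'$)}, is that $c_1(TX)$ lifts to $\Nef(V)$. We do not impose it.

Let $N_X$ be the order of the torsion subgroup of $H^*(X;\Z)$, and put $\Bbbk=\Z[1/N_X]$. Fix a basis $\gamma_1,\dots,\gamma_r$ of $H^{\ev}(X;\Bbbk)$, and set
\[ R_\Bbbk=\Bbbk\power{\NE},\qquad \Lambda_\Bbbk=R_\Bbbk\power{t_1,\dots,t_r},\]
and likewise over $\Q$. Let $\fn\subset\Lambda_\Bbbk$ be the ideal of series without constant term. A \emph{change of coordinates} is a continuous $R_\Bbbk$-algebra automorphism $f$ such that each $f(t_i)-t_i$ lies in the ideal generated by the $T^\beta$ ($\beta\ne0$) and the $t_jt_l$. By a \emph{category} we mean a $\Z/2$-graded curved filtered $A_\infty$ category, and $\simeq$ denotes curved filtered quasi-equivalence \cite[\S2]{PS}.

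\begin{thm}\label{t:main}
There are categories $\fuk$ over $\Lambda_\Bbbk$ and $\fuk^\num$ over $\Lambda_\Q$, whose objects are the closed exact Lagrangian branes in $W$, with the following properties.
\begin{enumerate}
\item Modulo $\fn$ they are the exact Fukaya category of $W$, over $\Bbbk$ and $\Q$ respectively.
\item $\fuk^\num$ counts discs with $\ell$ numbered interior points, weighted by $1/\ell!$. These points are the intersections with $V$ and the insertions of the bulk class $\sum t_i\gamma_i$. Up to $\simeq$, it is independent of the choices made in its construction.
\item $\fuk$ is independent of those choices up to $\simeq$ and a change of coordinates over $\Bbbk$.
\item There is a change of coordinates $f$ over $\Q$ with $\fuk\otimes_{\Lambda_\Bbbk}\Lambda_\Q\simeq f_*\fuk^\num$.
\end{enumerate}
\end{thm}

Setting $t=0$ in $\fuk$ gives a relative Fukaya category over $\Bbbk\power{\NE}$. By (4), it is rationally a bulk deformation of $\fuk^\num|_{t=0}$.

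\begin{prop}\label{p:indep}
In the senses of (2) and (3), both categories are unchanged when $V$ is enlarged without changing $\Nef(V)$, and when $(W,\omega,\theta)$ varies in a smooth family with smoothly varying convex collars, $V$ and $J_0$ being fixed.
\end{prop}

The next result connects the construction to \cite{PS}. It also shows that torsion causes no difficulty in low dimensions.

\begin{prop}\label{p:semi}
Suppose that \textbf{\textup{(Semipositive$'$)}} holds, or that $n\le3$. Then $\fuk^\num|_{t=0}$ is equivalent to the extension to $R_\Q$ of a category over $\Z\power{\NE}$. In the first case this is the category of \cite{PS}.
\end{prop}

\subsection{Algebro-geometric relative Fukaya category}\label{s:ag}

Let $X$ be a smooth complex projective variety and $D$ a simple normal crossings divisor. Let $\Nef$ be a rational polyhedral cone of effective semiample divisors supported on $D$, with an ample divisor in its interior. Such a cone exists whenever $D$ is the support of an effective ample divisor.

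\begin{thm}\label{t:ag}
Every such triple has categories $\fuk(X,D,\Nef)$ and $\fuk^\num(X,D,\Nef)$ as in Theorem \ref{t:main}. In the senses of (2) and (3), they depend only on $(X,D,\Nef)$.
\end{thm}

Thus every such pair has a relative Fukaya category in every characteristic not dividing $N_X$. We have $N_X=1$ for complete intersections in projective space, toric varieties and flag varieties. A septic fourfold in $\CP^5$, whose lines have Chern number $-1$, is a first example that is not semipositive even in the weak sense of \cite{HS}.

\begin{rmk}
We fall short of $\Z$ coefficients for all $X$. When $n\ge4$, our argument leaves obstructions in the torsion of $H^\odd(X;\Z)$, and we do not show that they vanish. The comparison with \cite{PS} is proved only over $\Q$, and we make no comparison with virtual constructions.
\end{rmk}

\subsection{Why there are no other denominators}

An integral count should use perturbations which do not depend on a numbering of $u^{-1}(V)$. On a sphere bubble such perturbations need not achieve transversality, because the bubble can have a rotational symmetry. But a sphere bubbling off the upper half-plane inherits a horizontal direction. If the perturbation may depend on this direction, the symmetry disappears.

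Sphere bubbling then has codimension one. We continue across it by inserting Morse flow lines, and are left with a Maurer--Cartan equation for a bulk cochain on $X$, with integer coefficients. Perturbations which depend on a numbering but not on the direction give a trivial equation, with rational coefficients. Interpolating between the two shows that all obstructions are torsion. The main geometric difficulty comes from components lying inside $V$, and the \textbf{(Vanishing)} condition of Section \ref{s:data} is designed to handle it.

\subsection{Relation to other work}

Relative Fukaya categories originate in \cite{Se02}. Sheridan \cite{Sh} has added bulk deformations to \cite{PS}, still under semipositivity. The construction of Abouzaid--Groman--Varolgunes \cite{AGV} also assumes non-negative Chern numbers. General constructions in characteristic zero include \cite{FOOO,AFOOO,CW}, and \cite{FOOOZ} works over $\Z$ under spherical positivity.

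The closest results without positivity are Rabah's. Using the virtual perturbations of Fukaya--Ono and Bai--Xu \cite{FO,BX}, he constructs the $A_\infty$ algebra of one Lagrangian \cite{R1} and the bimodule of a transverse pair \cite{R2}, over the integral Novikov ring of any closed symplectic manifold. These need no hypothesis on torsion or exactness. Theorem \ref{t:main} gives the whole relative category over the multivariable ring, its uniqueness, and its relation to the rational counts.

Several ingredients are borrowed. Systems of divisors and the disc data are from \cite{PS}, stabilizing divisors from \cite{CM}, and their combination with Morse edges from \cite{CW}. Inhomogeneous terms tangent to a divisor appear in \cite{IP}. Cancelling boundary terms by a Maurer--Cartan element is the method of \cite{FOOO}. Our domains are the real Fulton--MacPherson spaces, used for related purposes in \cite{Se23,BES,PoS}.

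\subsection{Outline}

Section \ref{s:mc} contains the algebra and Section \ref{s:targ} the target geometry. Section \ref{s:curves} defines the moduli spaces, and Section \ref{s:tc} proves transversality and compactness. Section \ref{s:cat} proves Theorem \ref{t:main}, Section \ref{s:dep} proves the two propositions, and Section \ref{s:end} proves Theorem \ref{t:ag}.

\section{Maurer--Cartan problems}\label{s:mc}

In this section $\Bbbk$ is any subring of $\Q$. Give $T^\beta t^I$ the weight $\sum_q\beta\cdot V_q+|I|$, and let $\fn_j$ consist of the series whose terms have weight at least $j$. Thus $\fn_1=\fn$.

\begin{defn}
A \emph{Maurer--Cartan problem} is a $\Z/2$-graded complex $(C,\partial)$ of finite free $\Bbbk$-modules, with a map $F:C^\ev\otimes\fn\to C^\odd\otimes\fn$ given by a power series over $R_\Bbbk$. For all $j\ge1$ we require, also after extending scalars to $\Q$:
\begin{enumerate}
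\item[] \textbf{(Linear part)} if $c\in C^\ev\otimes\fn_j$, then $F(\fb+c)\equiv F(\fb)+\partial c \bmod\fn_{j+1}$;
\item[] \textbf{(Bianchi)} if $F(\fb)\equiv0\bmod\fn_j$, then $\partial F(\fb)\equiv0\bmod\fn_{j+1}$.
\end{enumerate}
A \emph{cylinder} from $(C_0,F_0)$ to $(C_1,F_1)$ is a problem $(C,F)$ with quasi-isomorphisms $\pi_i:C\to C_i$, such that $\pi_iF=F_i\pi_i$ and $(\pi_0,\pi_1)$ is surjective.
\end{defn}

Assume that $H(C_0)$ is free, and let $\gamma_1,\dots,\gamma_r$ be a basis of its even part. A cylinder transports this basis to $H(C_1)$. In a solution of $F(\fb)=0$, the coefficient of the monomial $t_i$ is a cocycle. The solution is \emph{versal} if this cocycle represents $\gamma_i$ for every $i$.

\begin{lem}\label{l:exist}
Suppose that over $\Q$ there is a cylinder from $(C_0,F_0)$ to a problem with $F_1=\partial$. Then $F_0$ has a versal solution over $\Bbbk$.
\end{lem}
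\begin{proof}
Start with $\fb_0=\sum t_ic_i$, where $c_i$ represents $\gamma_i$. Suppose inductively that $F_0(\fb_0)\equiv0\bmod\fn_j$. Its weight-$j$ part $o$ is a cocycle.

Over $\Q$, lift $\fb_0$ to $\fb$ in the cylinder. If $F(\fb)\equiv0\bmod\fn_i$ with $i<j$, its weight-$i$ part is a cocycle in the acyclic complex $\ker\pi_0$. We can remove it by adding an element of $\ker\pi_0$ to $\fb$. So we may assume $F(\fb)\equiv0\bmod\fn_j$. Its weight-$j$ part $\tilde o$ is a cocycle lifting $o$, and $\pi_1\tilde o$ is the weight-$j$ part of $\partial\pi_1\fb$, which is exact. Hence $[o]$ vanishes rationally.

Since $H(C_0)$ is free, $o=-\partial c$ over $\Bbbk$. Choose $c$ using only monomials which occur in $o$; the $t_i$ are not among them. Replace $\fb_0$ by $\fb_0+c$ and continue.
\end{proof}

\begin{lem}\label{l:unique}
Given a cylinder and versal solutions $\fb_0,\fb_1$ at its ends, there are a change of coordinates $f$ and a solution $\fb$ with $\pi_0\fb=\fb_0$ and $\pi_1\fb=f(\fb_1)$.
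\end{lem}
\begin{proof}
Start with $f=\mathrm{id}$ and any $\fb$ with these restrictions. Suppose $F(\fb)\equiv0\bmod\fn_j$. Its weight-$j$ part is a cocycle killed by both $\pi_i$, so it equals $-\partial c$ for some $c\in\ker\pi_0$ of weight $j$, and $\pi_1c$ is a cocycle. Let $c_i$ be the coefficient of $t_i$ in $\fb_1$. As $\ker\pi_0$ surjects onto $C_1$, we may change $c$ by a coboundary in $\ker\pi_0$ so that $\pi_1c=\sum h_ic_i$, with $h_i$ of weight $j$.

Add $h_i$ to $f(t_i)$. This changes $f(\fb_1)$ by $\pi_1c$ plus terms of higher weight. Add to $\fb$ the element $c$ and a lift of those terms to $\ker\pi_0$. The restrictions are again correct, and $F(\fb)\equiv0\bmod\fn_{j+1}$. The process converges. In the limit, the coefficient of $t_i$ in $\fb$ is a cocycle representing $\gamma_i$. So $f(\fb_1)$ is versal, which says that $f$ is a change of coordinates.
\end{proof}

\section{Target geometry}\label{s:targ}

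\subsection{Positivity of intersection}

Put $V_I=\bigcap_{q\in I}V_q$, which is empty if $|I|>n$. Let $\cY$ be the convex set of \cite[\S3.3]{PS}; it parametrizes tame almost complex structures $J_Y$ preserving every $TV_q$. Our equations have the form
\begin{equation}\label{e:cr}(du-\nu)^{0,1}=0,\end{equation}
where $J=J_Y$ depends on the point of the domain, and $\nu$ is a one-form with values in vector fields tangent to every $V_q$. The graph of a solution is holomorphic for an almost complex structure preserving $\Sigma\times V_q$. So $u$ either lies in $V_q$, or meets it at isolated points with multiplicities $\iota_q(u,z)>0$ \cite[Proposition 7.1]{CM}.

Call a curve \emph{null} if its intersection number with every $V_q$ is zero. A null sphere, or a null disc on an exact Lagrangian in $W$, has zero symplectic area.

\begin{lem}\label{l:pos}
Let $u:\CP^1\to X$ solve \eqref{e:cr}, and let $K=\{q:u\subset V_q\}$.
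\begin{enumerate}
\item[(a)] $[u]\cdot V_q\ge0$ for all $q$, and $c_1(TV_K)(u)\le c_1(TX)(u)$.
\item[(b)] If $u$ is not null, at least three points of $\CP^1$ map to $\bigcup_{q\notin K}V_q$.
\item[(c)] If $u$ is null, it misses $V_q$ for $q\notin K$. If also $\nu=0$ along $u$, then $u$ is constant.
\end{enumerate}
\end{lem}
\begin{proof}
Each $V_q$ is homologous to a divisor not containing $u$. This and adjunction give (a), as in \cite[\S3.2]{PS}. In (b), $u$ meets at least $2n+1-|K|$ divisors not containing it, while a point of $V_K$ lies on at most $n-|K|$ of them. Part (c) follows from positivity and tameness.
\end{proof}

\subsection{Morse flows}

To construct the category and the cylinders together, let $B$ be either a point or $[0,1]$. Put $Z=X\times B$, $Z_I=V_I\times B$ and $d=\dim Z$.

Consider gradient-like vector fields on $Z$, tangent to $\partial Z$ and with no zeros on $V\times B$. Near each zero the field is to be linear and diagonal with eigenvalues $\pm1$. At zeros on $\partial Z$, the normal direction is to be repelling. The flow $\phi_\lambda$ is \emph{admissible} if, within the interior and within each boundary component:
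\begin{itemize}
\item the manifolds $W^u(x)$ and $W^s(y)$ are transverse to each other and to every $Z_I$;
\item each map $(0,\infty)\times Z_I\to Z$, $(\lambda,p)\mapsto\phi_\lambda(p)$, is transverse to every $Z_{I'}$.
\end{itemize}
These conditions are generic. The trajectories involved are embedded, and perturbing the field near an interior point of one moves its endpoint in any direction transverse to the flow.

Two admissible flows on $X$ extend to $X\times[0,1]$: use the usual continuation field, with $B$-component pointing from $0$ and $1$ towards $1/2$, and perturb in the interior. Let $(C,\partial)$ be the Morse complex, with $|x|=\dim W^s(x)$ and $\partial x$ counting trajectories leaving $x$. For $B=[0,1]$, the projections $\pi_i$ to the generators on $X\times\{i\}$ are jointly surjective quasi-isomorphisms.

\section{Treed curves}\label{s:curves}

\subsection{Domains}

A \emph{plane} is a copy of $\C$ with at least two distinct special points, up to the maps $z\mapsto az+b$ with $a>0$. We compactify it by a point $\infty$. A \emph{disc} is the upper half-plane, with an output puncture at $\infty$, $k$ input punctures and $\ell$ distinct interior special points, where $k+2\ell\ge2$. It is taken up to the same maps with $b$ real.

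A \emph{treed domain} is a finite rooted tree whose root is a disc or a plane, and whose other vertices are planes. We picture the root at the bottom. Each special point is one of the following:
\begin{itemize}
\item a \emph{$q$-marking}, for some $q\in Q$;
\item a \emph{leaf};
\item the \emph{foot} of an edge $e$ of length $\lambda_e\in[0,\infty)$, joining it to the point $\infty$ of the next plane up.
\end{itemize}
Edges of length zero are \emph{nodes}, and the others are \emph{long}. Markings and leaves are \emph{atoms}. Every treed domain carries a \emph{numbering}: a total order on its atoms and long edges.

\begin{lem}\label{l:free}
With its numbering forgotten, a treed domain has no nontrivial automorphism.
\end{lem}
\begin{proof}
An automorphism has finite order on the root, and the group of maps $z\mapsto az+b$ with $a>0$ is torsion-free. So it fixes the root pointwise. Now proceed up the tree.
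\end{proof}

A \emph{constellation} $S$ is a set of $m\ge2$ atoms and long edges, none lying above another. Its \emph{base} is the highest vertex $\alpha$ such that every $p\in S$ lies at or above a special point $z(p)$ of $\alpha$. The $z(p)$ are not all equal. Put
\[ c_S=\frac1m\sum_{p\in S}z(p),\qquad r_S^2=\sum_{p\in S}|z(p)-c_S|^2,\qquad \zeta_S=\frac{z-c_S}{r_S}.\]
Then $\zeta_S$ is a well-defined coordinate on $\alpha$. The numbering orders $S$, so we obtain a point $\xi_S=(\zeta_S(z(p)))_p$ of the sphere
\[\mathbb S_m=\Big\{\xi\in\C^m:\sum\xi_i=0,\ \sum|\xi_i|^2=1\Big\}.\]
We also obtain a word $w(S)$ in the alphabet $Q\sqcup\{\bullet\}$, where leaves and edges are spelled $\bullet$. Finally put
\[p_S=\prod_{e\in S}(1-e^{-\lambda_e})\prod_{e'}e^{-\lambda_{e'}},\]
where $e'$ runs over the edges above $\alpha$ which lie strictly below some member of $S$.

\subsection{Perturbation data}\label{s:data}

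\emph{Sphere data} consist of a smooth map $B\to\cY$, $s\mapsto Y_s$, and two smooth objects for each word $w$ of length $m\ge2$. The first is a family of one-forms $\nu_w(\xi,s)$ on $\C$, for $(\xi,s)\in\mathbb S_m\times B$, with values in vector fields on $X$. The second is a family of real functions $\psi_w(\xi)$ on $\C$. Both are supported in $\{|\zeta|\le2m\}$. We require:
\begin{enumerate}
\item[] \textbf{(Tangent)} the values of $\nu_w$ are tangent to every $V_q$;
\item[] \textbf{(Vanishing)} they vanish along $V_q$ if the letter $q$ occurs in $w$.
\end{enumerate}
The data are \emph{symmetric} if they are invariant under simultaneous permutations of $w$ and $\xi$. They are \emph{circular} if they are invariant under simultaneous rotations of $\xi$ and $\zeta$.

\emph{Disc data} begin with regular Floer data and a universal choice of perturbation data $(Y,K)$, as in \cite[\S\S5.2--5.4]{PS}. Here $Y$ takes values in $\cY$, and $K$ is a one-form with values in Hamiltonians supported in $W$. They are invariant under permutations of the interior points and consistent on disc components, and $Y$ vanishes outside $W$ when $\ell=0$. We add two smooth functions $\rho,\sigma$ on the universal curve, also invariant and consistent, and constant on spheres:
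\begin{itemize}
\item $\rho$ takes values in $[0,1]$. It is $0$ on the thin regions, near the boundary, and when $\ell=0$. It is $1$ near the interior special points and the sphere components.
\item $\sigma$ takes values in $B$. When $B=[0,1]$, each brane carries a label $0$ or $1$. On a disc whose labels all equal $i$ we require $\sigma\equiv i$. On the other discs, called \emph{mixed}, we require $0<\sigma<1$.
\end{itemize}
These conditions are convex. Hence the inductive extension of \cite[\S5.4]{PS}, or of \cite[\S\S7.1--7.2]{PS} when there are labels, produces $(\rho,\sigma)$ along with $(Y,K)$. It makes no use of semipositivity.

\subsection{The equation}

Choose smooth functions $g_q\ge0$ on $X$ with zero set $V_q$. For a map $u$ on the base of $S$, put
\[a_S=\int_{|\zeta_S|\le1}\ \prod_{q\text{ in }w(S)}g_q(u)\ d\mathrm{area}(\zeta_S).\]
Let $\Phi(\,\cdot\,;s)$ be the flow of $s(1-s)\partial_s$ on $B$. Write $\nu_S=\zeta_S^*\nu_{w(S)}(\xi_S,s(z))$ and $\psi_S=\zeta_S^*\psi_{w(S)}(\xi_S)$. On a plane, the unknowns are $u:\CP^1\to X$ and $s(\infty)\in B$, and the equation is
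\begin{equation}\label{e:plane}
s(z)=\Phi\Big(\sum p_Sa_S\psi_S(z);\,s(\infty)\Big),\qquad \Big(du-\sum p_S\nu_S\Big)^{0,1}=0.
\end{equation}
The sums run over the constellations based at that plane, and $J$ is given by $Y_{s(z)}$.

For the disc, fix a cutoff $\chi$ which is $1$ near $0$ and vanishes beyond $1/4$, and put $\chi_S=\chi(|S|r_S/\operatorname{Im}c_S)$. The equation is
\begin{equation}\label{e:disc}
\begin{gathered}
s(z)=\Phi\Big(\rho\sum\chi_Sp_Sa_S\psi_S;\,\sigma(z)\Big),\\
\Big(du-(1-\rho)X_K-\rho\sum\chi_Sp_S\nu_S\Big)^{0,1}=0,
\end{gathered}
\end{equation}
with $J$ given by $(1-\rho)Y+\rho Y_{s(z)}$. When $B$ is a point, $s$, $\psi$ and $a$ play no role. In the analysis we treat the $a_S$ as finitely many parameters, constrained by their defining formula.

\begin{lem}\label{l:cons}
When special points collide, an edge length tends to $0$ or $\infty$, or the disc degenerates, these equations converge to those of the limiting treed domains with their induced numberings. An edge of infinite length becomes a leaf of the lower domain.
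\end{lem}
\begin{proof}
Suppose that some special points collide and form a new plane. If $S$ lies entirely at or above them, its terms move to the new plane, where $\rho\chi_S$ tends to $1$. Otherwise $\zeta_S$ converges on the old vertex and becomes constant on the new one. There $\nu_S$ tends to zero, and $\psi_S$ is absorbed into $s(\infty)$.

As $\lambda_e\to0$, the terms with $e\in S$ disappear, and the other factors involving $e$ tend to $1$. As $\lambda_e\to\infty$, the terms which reach across $e$ disappear, and the factor for $e\in S$ tends to $1$.

If $\chi_S\ne0$, then the points $z(p)$ and the supports of $\nu_S,\psi_S$ lie in a hyperbolic ball of fixed radius. They therefore stay together when the disc breaks.
\end{proof}

\subsection{Pseudoholomorphic curves}

A \emph{treed curve} is a treed domain with a solution $\tilde u_\alpha=(u_\alpha,s_\alpha)$ on each vertex $\alpha$, such that:
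\begin{itemize}
\item each $q$-marking maps to $V_q$, and each leaf maps to a prescribed $W^u(x_i)$;
\item the foot of an edge $e$ coming from $\beta$ maps to $\phi_{\lambda_e}(\tilde u_\beta(\infty))$;
\item a plane root has $\tilde u(\infty)$ in a prescribed $W^s(y)$, and a disc root has the usual Lagrangian boundary conditions and Hamiltonian chords.
\end{itemize}
If $A$ is the total class and $i(A)$ the Fredholm index of a disc in that class, the \emph{index} is
\[\ind=-\sum_i(|x_i|-2)+\begin{cases}|y|+2c_1(A)-3&\text{for a plane root,}\\ i(A)+k-2&\text{for a disc root.}\end{cases}\]

\begin{defn}
A treed curve is \emph{balanced} if the following hold for all $q$.
\begin{enumerate}
\item[(B1)] In the whole tree, and in the tree above any long edge, the number of $q$-markings is the intersection number with $V_q$.
\item[(B2)] Suppose $u_\alpha\not\subset V_q$. Let $z\neq\infty$ be an interior point of $\alpha$, and $A_z$ the total class above $z$. Then the number of $q$-markings at or above $z$ is $\iota_q(u_\alpha,z)+A_z\cdot V_q$.
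\end{enumerate}
It is \emph{clean} if every $u_\alpha$ is transverse to every $V_q$, and $u_\alpha^{-1}(V_q)$ is exactly the set of $q$-markings on $\alpha$. It is \emph{smooth} if it is clean and has no nodes.
\end{defn}

Clean curves are balanced. We will count the smooth curves of index zero, and call them \emph{rigid}.

\section{Transversality and compactness}\label{s:tc}

\subsection{Limits}

\begin{lem}\label{l:lim}
Consider a sequence of smooth curves with fixed asymptotic conditions, index, and class in $\NE$. A subsequence converges to a broken curve whose pieces are balanced curves, Morse trajectories and Floer strips in $W$. If there are $b+1$ pieces, their indices sum to $\ind-b$, where trajectories and strips are taken modulo translation.
\end{lem}
\begin{proof}
The numbers of atoms and vertices are bounded. The $L^2$ norm of a one-form is conformally invariant, so each $\nu_S$ is bounded in $L^2$, and the energy is bounded. Pass to a subsequence along which the domains and edge lengths converge. Apart from the disc data, the map $((\zeta_S)_S,u)$ is holomorphic for an almost complex structure on $\prod_S\CP^1\times X$ depending on finitely many bounded parameters. So Gromov--Floer compactness applies, and the $a_S$ pass to the limit by dominated convergence. By Lemma \ref{l:cons}, the limit solves the equations of the limiting domains. It may also have extra components, on which the $\nu_S$ vanish.

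Condition (B2) holds in the limit, extra components included. Indeed, take a small circle around $z$ which misses $V_q$. On the approximating curves, both sides of (B2) compute the intersection number with $V_q$ of the part cut off by this circle. Condition (B1) follows by additivity.

A nonconstant extra sphere is not null. By Lemma \ref{l:pos}(b) and (B2), it has two points other than $\infty$ with markings at or above them. It would then be a vertex of the limiting domain, a contradiction. An extra disc or strip has no markings at or above its interior points, so it is null. Such a disc is constant, and such a strip lies in $W$ by the maximum principle \cite[\S3.1]{PS}. The index formula is a direct calculation.
\end{proof}

\subsection{Reduced curves}

Fix a balanced curve, and put $K_\alpha=\{q:u_\alpha\subset V_q\}$. A \emph{$K$-marking} is a $q$-marking with $q\in K$. A special point of $\alpha$ is \emph{visible} if some atom at or above it is not a $K_\alpha$-marking. A vertex is \emph{essential} if it is the disc, or a plane with at least two visible points.

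\begin{lem}\label{l:red}
\begin{enumerate}
\item[(a)] If $|K|\le n$, then above any long edge there are at least two atoms which are not $K$-markings.
\item[(b)] The equation on $\alpha$ does not involve the positions of its invisible points.
\item[(c)] On an inessential plane, $\tilde u$ is constant with value in $V\times B$.
\item[(d)] Above an invisible point there are no leaves, long edges or essential vertices.
\item[(e)] Every maximal subtree connected by nodes contains an essential vertex.
\end{enumerate}
\end{lem}
\begin{proof}
(a) By (B1), the tree above the edge either has markings of $2n+1$ different colours, or has none. In the second case it has at least two leaves.

(b) By (a), a constellation with a member at or above an invisible point contains a $K_\alpha$-marking. Then $\nu_S=0$ along $u_\alpha$ by \textbf{(Vanishing)}, and $a_S=0$.

(c) A non-null plane is essential, by Lemma \ref{l:pos}(b) and (B2). So an inessential plane is null. Every constellation based at it involves an invisible point, so $\tilde u$ is constant by the proof of (b) and Lemma \ref{l:pos}(c). Since there is an invisible point, $K_\alpha\ne\emptyset$.

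(d) Let $z$ be invisible. Leaves are excluded by definition, and long edges by (a). By (B2), $A_z\cdot V_q=0$ for $q\notin K_\alpha$, hence for all $q$ by \textbf{(Repeated)}. So every plane above $z$ is null. Applying Lemma \ref{l:pos}(c) from node to node shows that they all lie in $V_{K_\alpha}$. They therefore have no visible points.

(e) Suppose the subtree consists of null planes. It has no markings, by (B1). So each of its special points leads to a leaf or a long edge, and is visible by (a).
\end{proof}

The \emph{reduced curve} is obtained by collapsing the inessential planes and forgetting the invisible points. By the lemma, it is again a tree of solutions satisfying the edge, leaf and root conditions, and it keeps all the leaves and long edges.

For a point $z$ of an essential vertex $\alpha$, put $I(z)=\{q:u_\alpha(z)\in V_q\}\supset K_\alpha$. A visible point is \emph{attaching} if it is a leaf or a foot in the reduced curve, and \emph{free} otherwise. Above a free point $z$ there are only markings and null planes. By (B2), for $q\notin K_\alpha$ the number of $q$-markings there is $\iota_q(u_\alpha,z)$. In particular $I(z)\ne K_\alpha$. Call a free point \emph{tangent} if $K_\alpha=\emptyset$, $I(z)=\{q\}$ and $\iota_q(u_\alpha,z)\ge2$.

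The \emph{type} of the curve consists of its discrete data: the original numbered tree, the asymptotic conditions, the classes, the sets $K_\alpha$ and $I(z)$, and the tangent points. There are countably many types for each Lagrangian labelling. We regard a reduced curve of given type as a solution of the following Fredholm problem. Each $u_\alpha$ maps to $V_{K_\alpha}$ and lies in no further divisor. Each visible point and each point $\infty$ maps to $V_{I(z)}$. At tangent points, the derivative is tangent to $V_q$. Nodes are matched inside $Z_{I(z)}$, and the other edge, leaf and root conditions are imposed in $Z$.

\begin{lem}\label{l:dim}
For a clean curve, this problem has expected dimension $\ind-\#\{\text{nodes}\}$. For any other balanced curve, its expected dimension is at most $\ind-2$.
\end{lem}
\begin{proof}
Write $\epsilon(z)=|I(z)|-|K_\alpha|$. Before the tangency and matching conditions are imposed, a plane with $m$ visible points contributes
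\[d-2|K_\alpha|+2c_1(TV_{K_\alpha})(u_\alpha)+2m-3-2\epsilon(\infty)-2\sum_{z\text{ visible}}\epsilon(z).\]
If $m'$ of these points are attaching, Lemma \ref{l:pos}(a) bounds this by
\[\big(d+2c_1(u_\alpha)+2m'-3\big)-2|I(\infty)|-2\sum_{\text{attaching}}\epsilon(z)-2\sum_{\text{free}}(\epsilon(z)-1).\]
The disc contributes $i(u_\alpha)+k-2+2m'$, less the same two sums. A long edge contributes $1-d$, a leaf $-|x_i|$, the condition at a plane root $|y|-d$, and a tangent point $-2$. A node contributes $-d+2|I(\infty)|$, which cancels the term $-2|I(\infty)|$ of the plane above it.

The total is at most $\ind-\#\{\text{remaining nodes}\}-2\delta$, where
\[\delta=\sum_{\infty\text{ not at a node}}|I(\infty)|+\sum_{\text{attaching}}\epsilon(z)+\sum_{\text{free}}(\epsilon(z)-1)+\#\{\text{tangent points}\}.\]
All these terms are non-negative. For a clean curve, $\delta=0$ and equality holds.

Conversely, suppose $\delta=0$. Then $K_\alpha=\emptyset$ at the root and just above each long edge. Moving up across nodes, we find that every $K_\alpha$ is empty, and that no attaching point or point $\infty$ maps to $V$. By Lemma \ref{l:red}(c), any collapsed plane lay above a free point. That point would then account for at least two markings, so it would be tangent or have $\epsilon\ge2$. Hence nothing was collapsed, and the curve is clean by (B2).
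\end{proof}

\subsection{Transversality}

\begin{defn}
The data are \emph{regular} if every balanced curve of index at most $1$ is clean and cut out transversely.
\end{defn}

When $B=[0,1]$, a treed curve lies either over one endpoint or over the interior. In the first case, transversality in $X$ implies transversality in $Z$. Indeed, each plane has one normal variable $s(\infty)$ and one normal condition, given by its outgoing edge or by $W^s(y)$. These form an invertible triangular system, and the leaves impose no normal condition.

\begin{prop}\label{p:reg}
Fix an admissible flow and the data over $\partial B$. For a generic extension, the regularity condition holds for all curves not lying over $\partial B$. The same is true within the class of symmetric data, and within the class of circular data.
\end{prop}
\begin{proof}
Here ``generic'' means comeagre in a product of Floer's $C^\varepsilon$ spaces. The linearized operators have closed range, so we may test surjectivity using smooth variations. By Lemma \ref{l:dim}, it suffices to make the reduced curves of every type transverse.

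First consider reduced subtrees with a plane root $\alpha$, with no condition $W^s(y)$ imposed. We show by induction on height that they are generically transverse. We also show that evaluation at $\infty$ is transverse to each $W^s(y)$, and becomes transverse to each $Z_I$ after flowing for a variable positive time.

Let $S$ be the set of all atoms at or above $\alpha$ which are not $K_\alpha$-markings. Put $w=w(S)$ and $m=|S|$. Since $\alpha$ is essential, it is the base of $S$. Moreover $p_S>0$ and $a_S>0$. By Lemma \ref{l:red}(a), every other constellation in this subtree without $K_\alpha$-markings has fewer than $m$ members. Therefore \emph{the word $w$ and its permutations occur in only one term of the equations of the subtree}, that of $S$.

At $\xi_S$ we may vary $\nu_w$ and $\psi_w$ freely, subject to \textbf{(Tangent)} and \textbf{(Vanishing)}. For circular data this holds because rotations act freely on $\mathbb S_m$. For symmetric data it holds because permutations act trivially on $\zeta$.

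Choose a small open set $U\subset\{|\zeta_S|<1\}$ without special points, on which $u_\alpha$ misses all $V_q$ with $q\notin K_\alpha$. Varying $\nu_w$ produces every $u_\alpha^*TV_{K_\alpha}$-valued $(0,1)$-form supported in $U$. Restrict the linearized operator to sections vanishing at the visible points and at $\infty$, to second order at tangent points. An element of its cokernel solves the adjoint equation away from those points. By unique continuation it is zero if it vanishes on $U$. So we can solve the universal linearized equation with any right-hand side, any values at those points, and any normal derivatives at the tangent points (cf.\ \cite[Lemma 6.6]{CM}).

For $B=[0,1]$ we must also control $s$. Any other constellation $S'$ contributing on $\alpha$ injects into $S$, preserving positions. Hence $r_{S'}\le r_S$ and $|c_{S'}-c_S|\le r_S$, so $\psi_{S'}$ is supported in $\{|\zeta_S|\le2m-1\}$. Thus varying $\psi_w$ cancels the effect on $s$ of any variation of the numbers $a_{S'}$ and $a_S$. Together with $s(\infty)$, it also prescribes the variation of $s$ at the visible points and at $\infty$. We choose the variation of $s$ first, then solve for $u$ and $\nu_w$, and finally for $\psi_w$.

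It follows that the universal space for $\alpha$ is transversely cut out, and that its evaluation map is a submersion onto $\prod_zZ_{I(z)}$. The variations used do not affect the subtrees above $\alpha$. So the universal space for the whole subtree is transversely cut out on the open set where those smaller subtrees satisfy the inductive assertions. This holds even if several of them coincide. Its evaluation at $\infty$ is a submersion onto $Z_{I(\infty)}$. Admissibility of the flow and the Sard--Smale theorem complete the induction.

Now fix such sphere data, and choose the disc data by induction on $k+2\ell$. Near the boundary of the thick part there is an open set $U$ on which $\rho=0$ and $u$ maps into the interior of $W$. Varying $K$ produces every $(0,1)$-form supported in $U$. On a mixed disc, varying $\sigma$ prescribes the variation of $s$ on the support of $\rho$. These variations can be made equivariant, because permutations act freely on the moduli space of discs (Lemma \ref{l:free}). The preceding argument now applies to the disc.
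\end{proof}

\subsection{Ends of moduli spaces}

We use the standard gluing theorem in the following form. Let the data be smooth on a family of domains which degenerates, with one real gluing parameter, at an interior node or along a strip-like neck. Then an isolated transverse solution on the degenerate domain is the limit of exactly one end of the space of unbroken solutions, compatibly with orientations. See \cite[\S6]{RT} and \cite[Chapter 10]{MS} for nodes, and \cite[\S\S9, 12]{Se08} for strips. Our data are smooth at a node, because the $\zeta_S$ extend smoothly to the nodal family as maps to $\CP^1$.

\begin{prop}\label{p:ends}
For regular data, there are finitely many rigid curves with given asymptotic conditions and class in $\NE$. The corresponding smooth curves of index $1$ form a one-manifold whose ends are as follows.
\begin{enumerate}
\item Each broken curve with two rigid pieces, joined at a chord or a critical point, is the limit of one end for each compatible numbering.
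\item Each clean curve of index $1$ with one node is the limit of one end on which the node is smoothed. It is also the limit of one end on which the node becomes a long edge, for each position of that edge in the numbering.
\end{enumerate}
\end{prop}
\begin{proof}
By regularity, every piece in Lemma \ref{l:lim} has non-negative index, and one of index at most $1$ is clean and has at most that many nodes. So only the listed limits occur. Smoothing a node and gluing at a chord are covered by the gluing theorem. Lengthening a node is covered by the implicit function theorem, with parameter $\lambda_e\ge0$.

In linear coordinates near a critical point, a flow segment of duration $-\log\tau$ runs from $(a,\tau b)$ to $(\tau a,b)$. Both the matching conditions and the coefficients $p_S$ are therefore smooth at $\tau=0$. So the implicit function theorem also treats Morse breaking.
\end{proof}

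\section{The relative Fukaya category}\label{s:cat}

\subsection{Orientations}

Co-orient each $W^u(x)$, and consider curves whose leaves all have even degree. A plane with an outgoing edge of length $\lambda$ determines a configuration in $\C$ modulo translation, namely the one of size $e^{-\lambda}$. We use the complex orientation of this configuration space. Since $-\lambda$ replaces the scale of a bubble, the two kinds of end in Proposition \ref{p:ends}(2) have opposite signs.

Spaces of spheres and the incidence conditions with $V$ also have complex orientations. Inductively, the space of trees of planes with an outgoing edge maps to $Z$, by the endpoint of that edge, as a co-oriented map of even codimension. So does $W^u(x)$ for even $x$. We orient spaces of treed discs as fibre products of the spaces of discs, oriented as in \cite[\S6]{PS}, with these maps. A rigid treed disc then determines an isomorphism $\sigma_u$ of orientation lines. As all codimensions are even, the numbering affects no sign.

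When the outgoing edge breaks at $y$, the endpoint map acquires a boundary $\{u\}\times W^u(y)$. Comparing co-orientations defines the sign $\sigma_u=\pm1$ of the rigid tree $u$. Applied to $W^u(x)$, the same rule defines the signs in $\partial$. Consequently, the sign of an end at which an edge or leaf breaks is the sign of the upper piece, times a sign depending only on the lower piece.

\subsection{Counts}

Fix regular data, and let $\fb=\sum\fb_x\,x\in C^\ev\otimes\fn$. If $u$ has $P$ numbered items and leaves at $x_1,\dots,x_l$, put
\[\mathrm{wt}(u)=\frac{T^{[u]}}{P!}\,\fb_{x_1}\cdots\fb_{x_l}.\]
Summing over rigid curves with a plane root and with a disc root respectively, define
\[F(\fb)=\partial\fb+\sum_u\sigma_u\,\mathrm{wt}(u)\,y(u),\qquad \mu^k_\fb=\sum_u\mathrm{wt}(u)\,\sigma_u.\]
The morphism spaces are the free modules on the Hamiltonian chords, and $\mu^1_\fb$ includes the Floer strips in $W$. Only finitely many terms contribute in each weight.

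\begin{prop}\label{p:alg}
\begin{enumerate}
\item $(C,F)$ is a Maurer--Cartan problem.
\item If $F(\fb)=0$, then $\mu_\fb$ defines a category $\fuk_\fb$, which reduces modulo $\fn$ to the exact Fukaya category of $W$.
\item For symmetric data, $F$ and $\mu$ have integer coefficients.
\item For circular data, no rigid curve contains a plane. In particular $F=\partial$.
\item For $B=[0,1]$, $(C,F)$ is a cylinder. If $F(\fb)=0$, then $\fuk_{\pi_0\fb}\simeq\fuk_{\pi_1\fb}$.
\end{enumerate}
\end{prop}
\begin{proof}
Sum the signed weights of the ends in Proposition \ref{p:ends}. At a nodal curve, one end has the factor $1/P!$, and $P+1$ ends of the opposite sign have the factor $1/(P+1)!$. These cancel. Two numbered pieces admit $(P_1+P_2)!/P_1!P_2!$ compatible numberings, so at a broken curve the weights multiply.

For plane roots we obtain $d_\fb F(\fb)=0$. Here $d_\fb$ is the linear map counting lower pieces with one odd leaf, where the upper piece is attached. Every plane has at least two atoms at or above it, and each atom accounts for positive weight. Hence $d_\fb\equiv\pm\partial\bmod\fn$, which gives \textbf{(Bianchi)}. The same observation gives \textbf{(Linear part)}.

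For disc roots we obtain the $A_\infty$ equations, up to terms with $F(\fb)$ inserted at a leaf. Modulo $\fn$, only discs without special points contribute. They are null, so they lie in $W$ by the maximum principle. This proves (2).

For symmetric data, renumbering preserves solutions and signs. By Lemma \ref{l:free}, each unnumbered curve has exactly $P!$ numberings, which proves (3). For circular data, rotating one plane together with its map preserves all the equations. This circle action is free on numbered domains, which proves (4).

A curve whose root lies over $i\in\partial B$ lies entirely over $i$. So $\pi_iF=F_i\pi_i$, and the objects labelled $i$ span a copy of $\fuk_{\pi_i\fb}$ in $\fuk_\fb$. Modulo $\fn$, these two inclusions are quasi-equivalences \cite[\S10a]{Se08}. This proves (5).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Proposition \ref{p:reg} supplies all the regular data used below.

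Take circular data and cocycles $c_i$ representing $\gamma_i$. By Proposition \ref{p:alg}(4), $\sum t_ic_i$ is a versal solution. Let $\fuk^\num$ be its category. Two such choices extend to circular data over $[0,1]$, and the two sets of cocycles extend to cocycles on the cylinder. Proposition \ref{p:alg}(5) then proves (2).

Now take symmetric data, so that $F$ is defined over $\Z$. Join them to circular data by sphere data with neither invariance property. This gives a cylinder over $\Q$ with $F_1=\partial$. Since $H^*(X;\Bbbk)$ is free, Lemma \ref{l:exist} gives a versal solution over $\Bbbk$. Let $\fuk$ be its category. Part (1) is Proposition \ref{p:alg}(2). Applying Lemma \ref{l:unique} and Proposition \ref{p:alg}(5) to this cylinder proves (4).

Two symmetric choices extend to symmetric data over $[0,1]$, giving a cylinder over $\Bbbk$. The same two results prove (3).
\end{proof}

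\section{Dependence on choices, and the semipositive case}\label{s:dep}

\subsection{System of divisors}

Let $V^0\subset V^1$ have index sets $Q_0\subset Q_1$ and span the same cone. Assume that both satisfy \textbf{(Repeated)}. We need two variants of Proposition \ref{p:reg} with $B$ a point. In both, all data preserve $V^1$, and $K_\alpha$ and $I(z)$ are subsets of $Q_1$.

In the first variant, only $V^0$ carries markings. Section \ref{s:tc} applies unchanged, using Lemma \ref{l:pos}(b) for $V^0$. It shows that generic data are regular for $V^0$. Since $\delta=0$ for a rigid curve, none of its attaching points or points $\infty$ maps to $V^1$.

In the second variant all divisors carry markings, but the data are pulled back from the first. That is, $\nu_w=0$ if $w$ has a letter in $Q_1\setminus Q_0$, and the disc data ignore markings of those colours. In the proof of Proposition \ref{p:reg}, take $S$ to consist of the leaves and the $(Q_0\setminus K_\alpha)$-markings. Its base is still $\alpha$. For non-null $\alpha$ this is Lemma \ref{l:pos}(b) for $V^0$. For null $\alpha$, each visible point has a leaf or a non-null class at or above it, by (B2). The rest of the proof is unchanged.

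Fix data which are generic in both senses. Forgetting the extra markings identifies the two counts. Indeed, a rigid curve for $V^0$ could fail to lift only by having total multiplicity at least $2$ with $V^1$ at some point. Attaching constant planes to carry the markings at such points would give a balanced, non-clean curve of index zero, contradicting regularity.

Now join these data, at $s=0$, to regular data for $V^1$ of the same kind, at $s=1$. Use the doubled disc data of \cite[\S\S7.1--7.2]{PS}, declaring exactly the $(Q_1\setminus Q_0)$-markings forgettable. Except on discs whose labels are all $1$, we require $\rho=1$ only near unforgettable points. Two new kinds of limit must be checked:
\begin{itemize}
\item A disc component which becomes unstable on forgetting misses $V^0$. With its attached planes it is null, so it carries no markings. It therefore does not occur.
\item A tree of planes at a forgettable point is null. By (B2) and Lemma \ref{l:pos}(c), it lies in every divisor whose markings it carries. It is thus constant whatever the value of $\rho$, and is collapsed in the reduced curve.
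\end{itemize}
So Sections \ref{s:tc} and \ref{s:cat} give a cylinder, and we conclude as in the proof of Theorem \ref{t:main}.

\subsection{Symplectic form and Liouville subdomain}

By the Moser argument of \cite[\S8]{PS}, it suffices to transport the category along a diffeomorphism $g$ which is $C^1$-close to the identity, is the identity outside the new Liouville domain, and embeds the old one in it exactly, inducing an isomorphism of completions.

Choose the data with $Y$ small, and equal to the constant $Y_s$ on the support of $\rho$. This is compatible with regularity, since we never perturbed $Y$. The almost complex structures and $K$ push forward as in \cite[\S8]{PS}. The Morse flow and the $\nu_w$ push forward too, because they do not involve $\omega$. Then $u\mapsto g\circ u$ identifies the two maps $F$, and gives a full embedding of categories. Modulo $\fn$ it is a quasi-equivalence, as in \cite[\S8]{PS}. This completes the proof of Proposition \ref{p:indep}.

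\subsection{Proof of Proposition \ref{p:semi}}

Choose $Y_0\in\cY$ generically, so that the spaces of simple bubble trees of \cite[\S4]{PS} are regular, with evaluation maps transverse to the strata of $V$. Every $J_{Y_0}$-holomorphic sphere has $c_1\ge0$. Under \textbf{(Semipositive$'$)} this follows from Lemma \ref{l:pos}(a). If $n\le3$, it follows because a simple sphere in $V_K$, contained in no further divisor, satisfies
\[0\le n-|K|-3+c_1(TV_K)(u)\le c_1(TX)(u).\]

The pair $((1-\rho)Y+\rho Y_0,(1-\rho)K)$ is a universal choice of perturbation data in the sense of \cite{PS}. Sphere bubbles form only at interior special points, so they are all $J_{Y_0}$-holomorphic. For generic $K$ the choice is regular in the sense of \cite[\S5.6]{PS}, since perturbing the disc prescribes its jets at the special points \cite[Lemma 6.6]{CM}. In \cite[\S\S5--6]{PS}, semipositivity is used only to ensure that sphere bubbles have $c_1\ge0$. So in both cases that construction gives a category over $\Z\power{\NE}$.

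Take circular data over $[0,1]$ which equal $Y_0$ and have all $\nu_w=0$ at $s=0$, and which define $\fuk^\num$ at $s=1$. Count smooth discs with no leaves or edges. We claim that the one-dimensional spaces end only in breaking along chords. A limiting piece over $0$ has non-negative index, and has no spheres if its index is at most $1$, by the argument of \cite[\S5.7]{PS}. The other pieces are governed by Proposition \ref{p:reg}. For these, a nodal curve of index $1$ would be isolated, which the circle action forbids. We obtain a doubled category containing the two categories to be compared, and both inclusions are quasi-equivalences modulo $\fn$. \qed

\section{Algebro-geometric relative Fukaya category}\label{s:end}

\begin{proof}[Proof of Theorem \ref{t:ag}]
In \cite[\S9.1]{PS}, the ample class in the interior of $\Nef$ is used to construct a path-connected family of choices $(W,\omega,\theta)$ with convex collars. In \cite[\S9.2]{PS}, Bertini's theorem gives a system $V$ with $\Nef(V)=\Nef$, arbitrarily close to $D$. Neither step uses semipositivity. Taking $2n+1$ general members of each linear system ensures \textbf{(Repeated)}, so Theorem \ref{t:main} applies.

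Any two such systems are transverse to a third, and the union of two transverse systems is again a system. Along a path of choices of $(W,\omega,\theta)$, a single $V$ can be chosen to miss every $W$. Proposition \ref{p:indep} therefore gives independence of all choices.
\end{proof}

\end{document}
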